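\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\NF}{\operatorname{NextFit}}
\newcommand{\FL}{\operatorname{Flush}}
\newcommand{\CA}{\operatorname{Carry}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spanof}{\operatorname{span}}
\newcommand{\Cov}{\mathcal C}
\newcommand{\Unc}{\mathcal U}

\title{Optimal Online Bin Packing with Per-Bin Maximum Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online bin packing with per-bin maximum delay, each sealed bin costs one
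plus the waiting time of its oldest item. If the whole input fits in one
bin, the optimal competitive ratios are $2$ for deterministic algorithms
and $e/(e-1)$ for randomized algorithms. Lu, Ren, and Liu asked whether
binding capacity increases these constants. We prove that it does not.
Our main result is a randomized algorithm with strict ratio $e/(e-1)$
against an oblivious adversary, for arbitrary item sizes. It divides the
classical exponential waiting distribution among three packing policies.
Next Fit with a unit silence threshold attains the deterministic ratio $2$.
The randomized ratio can be attained in pseudopolynomial time in the ideal
random-real model. With binary-encoded sizes, no polynomial-time algorithm
has ratio below $1+2/e$ unless $\mathrm{NP}=\mathrm{RP}$. Finally, capacity
does increase the optimal ratio when the objective charges total waiting
time: we raise the deterministic lower bound for that problem from $2$ to
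$25/12$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An online algorithm that packs items arriving over time faces two
uncertainties. It does not know whether further waiting will bring another
item, and it does not know which pending items will combine well with later
ones. The first uncertainty defines TCP acknowledgment, and the second
defines online bin packing. Each forces a constant-factor loss by itself.
Must an algorithm that faces both lose more?

We answer this question for the \emph{per-bin maximum-delay} objective of
Lu, Ren, and Liu~\cite{lrl}. Sealing a feasible bin $B$ at time $t$ costs
$1+\max_{i\in B}(t-a_i)$, where $a_i$ is the arrival time of item $i$.
Without a capacity constraint the optimal deterministic and randomized
ratios are $2$ and $e/(e-1)$. With capacity, and with unrestricted
computation, they obtained the upper bounds $(3+\sqrt5)/2$ and
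$1+1/\sqrt2$. Their first open question is whether capacity changes the
optimal ratios. We close both gaps at their lower ends
(Table~\ref{tab:results}).

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Delay & Algorithm class & Earlier lower / upper bound & This paper\\
\midrule
Maximum & Randomized & $e/(e-1)$ / $1+1/\sqrt2$~\cite{lrl}
  & exactly $e/(e-1)$\\
Maximum & Deterministic & $2$ / $(3+\sqrt5)/2$~\cite{lrl} & exactly $2$\\
Maximum & Randomized polynomial & $e/(e-1)$ / $2$~\cite{lrl}
  & at least $1+2/e$\\
Total & Deterministic & $2$ / $3.1551$~\cite{epstein2021}
  & at least $25/12$\\
\bottomrule
\end{tabular}
\caption{Strict competitive ratios for arbitrary item sizes. The new bound
in the third row assumes $\mathrm{NP}\ne\mathrm{RP}$.}
\label{tab:results}
\end{table}

\paragraph{The main result and its proof idea.}
At ratio $e/(e-1)$, a stream of tiny items already uses the algorithm's
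entire budget. Any packing error must therefore be charged to a part of the
offline cost that vanishes on such a stream. We split the offline optimum
into blocks of overlapping bins and write
\[
 \OPT=\Gamma+K+D.
\]
Here $\Gamma$ is the cost of one uncapacitated bin per block, $K$ counts
the remaining bins, and $D$ measures how much the arrival spans of the bins
overlap. The term $\Gamma$ pays for timing, while $K$ and $D$ pay for
packing.

We use three policies. $\NF$ keeps one buffer and seals it on overflow or
after a period of silence. $\FL$ packs all pending items optimally at the
points of a shifted grid. $\CA$ uses a finer grid, minimizes the number of
bins, and keeps the lightest bin open. Each policy pays a timing cost
determined by a waiting distribution, plus a linear function of $K$ and $D$:
\[
 \NF:\ 2K,\qquad
 \FL:\ \tfrac75K+\tfrac{13}8D,\qquad
 \CA:\ \tfrac75K+\tfrac72D.
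\]
Each expression has a coefficient above $e/(e-1)$. We give a mixture in
which both average coefficients are below $e/(e-1)$ and the three waiting
distributions add up exactly to the exponential one. $\CA$ has one further
cost, because it can bring items from one offline block into the next. The
mixture assigns the longest thresholds to $\NF$, whose saving at block
boundaries pays for this.

\paragraph{Computation and total waiting time.}
Two of the policies solve NP-hard packing problems. Some hard computation
is unavoidable: a polynomial-time algorithm with ratio below
$1+2/e\approx1.736$ would solve Partition. For sizes in
$\frac1M\mathbb Z$, however, time polynomial in $M$ and the number of items
suffices for the exact ratio $e/(e-1)$. We also show that the answer to the
opening question depends on the delay objective. If every item pays its own
waiting time, capacity raises the deterministic ratio strictly above two.

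\paragraph{Related work.}
Dooly et al.~\cite{dooly} established the deterministic ratio two for TCP
acknowledgment. For total waiting time, the randomized ratio $e/(e-1)$ is
due to Karlin et al.~\cite{karlin} and Seiden~\cite{seiden}; the
exponential distribution comes from this line of work. From~\cite{lrl} we
take the offline span formula, the Next-Fit buffer with a silence timer,
and the shifted grid with exact endpoint packing. We give sharper analyses
of both policies. The lower bounds $2$ and $e/(e-1)$ are also proved there.

Lu, Ren, and Liu attain both constants for subadditive service
costs~\cite{covering}. That model serves any pending set with a single
delay charge, so it does not include separately charged bins. For items of
equal size, they prove the deterministic ratio two in~\cite{line}.
Packing successive groups separately is studied as batched bin
packing~\cite{gutin,epstein2016}, and our splitting and recombination of
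offline bins is in the spirit of that work. Ordering partial packings by
bin count and then by the load of one open bin is familiar from the subset
dynamic program for bin packing.

For additive delays, Azar et al.~\cite{azar} gave ratio $3.951$ and
Epstein~\cite{epstein2021} improved it to $3.1551$. The only earlier
deterministic lower bound we know is the value two inherited from TCP
acknowledgment.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:offline}
decomposes the offline cost. Section~\ref{sec:policies} analyzes the three
policies and settles the deterministic ratio. Section~\ref{sec:main} proves
the main theorem. Sections~\ref{sec:computation} and~\ref{sec:total} treat
computation and total waiting time.

\section{Preliminaries}
\label{sec:model}

An input is a finite sequence of items $1,\ldots,n$ with sizes
$s_i\in(0,1]$ and arrival times $a_1\le\cdots\le a_n$. We assume $n\ge1$.
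At any time $t$ the algorithm may seal any number of disjoint nonempty sets
of pending items, each of total size at most one. A set $B$ costs
$1+t-\min_{i\in B}a_i$. All items must be sealed eventually, and the end of
the input is not announced. Arrivals at time $t$ are processed before any
timer or grid action at $t$.

An algorithm is \emph{strictly $c$-competitive} if
$\E[\ALG(I)]\le c\,\OPT(I)$ for every input $I$ fixed independently of its
random choices. We write $\vol(B)$ for the total size of $B$, also called
its load, and $\spanof(B)$ for the time between its first and last
arrivals. We use the following lower bounds.

\begin{theorem}[{\cite[Theorems 6.2 and 6.3]{lrl}}]
\label{thm:known}
No deterministic algorithm has ratio below $2$, and no randomized algorithm
has ratio below $e/(e-1)$, even on inputs of total size at most one.
\end{theorem}

\emph{Gap $j$} lies between items $j$ and $j+1$ and has length
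$g_j=a_{j+1}-a_j$. For a threshold $x\ge0$, cutting the sequence at all
gaps longer than $x$ gives the \emph{$x$-clusters}. Put
\begin{equation}
\label{eq:cluster}
 h(g,x)=\min\{g,x\}+\mathbf 1[g>x],\qquad
 C_x=1+x+\sum_{j<n}h(g_j,x).
\end{equation}
Equivalently, $C_x$ is the sum of $1+\spanof(J)+x$ over all $x$-clusters
$J$.

A \emph{shifted grid of length $L$} divides time into windows $(r-L,r]$,
where $r\in\theta+L\mathbb Z$ and $\theta$ is uniform on $[0,L)$. Let
$\rho_i$ be the time from $a_i$ to the end of its window. It is uniform on
$[0,L)$. Gap $j$ is \emph{separated} if items $j$ and $j+1$ lie in
different windows. Let $\chi_j$ indicate this event.

\begin{lemma}[Grid averages]
\label{lem:grid}
For every gap $j$,
\[
 \E[\chi_j]\le\frac{g_j}L,\qquad
 \E[\chi_j\rho_{j+1}]\le g_j,\qquad
 \E[\chi_j(1+\rho_{j+1})]=\frac1L\int_0^Lh(g_j,x)\,dx.
\]
\end{lemma}

\begin{proof}
Let $u=\min\{g_j,L\}$. The gap is separated exactly when
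$\rho_{j+1}\ge L-u$. Hence $\E[\chi_j]=u/L$ and
$\E[\chi_j\rho_{j+1}]=u-u^2/(2L)$. These are the averages over
$x\in[0,L]$ of $\mathbf 1[g_j>x]$ and $\min\{g_j,x\}$, respectively.
\end{proof}

\section{Offline Blocks and the Temporal Baseline}
\label{sec:offline}

Fix an optimal offline partition with $k$ bins. A bin \emph{crosses} gap
$j$ if it has an item of index at most $j$ and an item of index greater
than $j$. Let $q_j$ count the optimal bins that cross gap $j$. Each optimal
bin is sealed at its last arrival, and its span is the total length of the
gaps it crosses. Thus, as in~\cite[Section 3]{lrl},
$\OPT=k+\sum_jq_jg_j$.

Let $\Cov=\{j:q_j\ge1\}$ be the \emph{covered} gaps and
$\Unc=\{j:q_j=0\}$ the \emph{uncovered} gaps. Cutting at the uncovered
gaps gives $1+|\Unc|$ \emph{blocks}, each a union of optimal bins. Define
\[
 \Gamma=1+|\Unc|+\sum_{j\in\Cov}g_j,\qquad
 K=k-1-|\Unc|,\qquad
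 D=\sum_{j\in\Cov}(q_j-1)g_j.
\]
All three quantities are nonnegative, and
\begin{equation}
\label{eq:decomposition}
 \OPT=\Gamma+K+D.
\end{equation}
They are used only in the analysis. For a threshold $x$, put
\begin{gather*}
 T(x)=(1+|\Unc|)(1+x)+\sum_{j\in\Cov}h(g_j,x),\\
 N(x)=|\{j\in\Unc:g_j\le x\}|,\qquad
 S(x)=\sum_{j\in\Unc}(x-g_j)_+.
\end{gather*}
The baseline $T(x)$ is the value of~\eqref{eq:cluster} computed separately
on each block and summed. The count $N(x)$ records the block boundaries
inside clusters, and $S(x)$ is the waiting time saved at these boundaries.

\begin{lemma}[Temporal baseline]
\label{lem:baseline}
We have $C_x+N(x)=T(x)-S(x)$ for all $x\ge0$, and
\[
 \int_0^1e^xT(x)\,dx\le e\,\Gamma.
\]
\end{lemma}

\begin{proof}
In the identity, both sides have the initial term $1+x$. A covered gap
contributes $h(g_j,x)$ to each side, and an uncovered gap contributes
$1+\min\{g_j,x\}$ to each side.

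For the integral, $\int_0^1e^x(1+x)\,dx=e$. If $g\le1$, then
\[
 \int_0^1e^xh(g,x)\,dx=\int_0^ge^x(1+x)\,dx+g(e-e^g)=eg.
\]
If $g>1$, this integral is $e\le eg$. Sum over blocks and covered gaps.
\end{proof}

\section{Three Policies for Binding Capacity}
\label{sec:policies}

We compare each policy with the same baseline $T$. This allows us to add
their guarantees in Section~\ref{sec:main} with no loss in the timing term.

\subsection{Next Fit and the deterministic ratio}

The policy $\NF_x$ of~\cite{lrl} keeps one buffer. An arriving item joins
the buffer if it fits. Otherwise the buffer is sealed and the item starts a
new one. The buffer is also sealed when $x$ time units have passed since
the latest arrival.

\begin{lemma}[Next-Fit bound]
\label{lem:nextfit}
For every $x\ge0$, we have $\NF_x\le T(x)-S(x)+2K$.
\end{lemma}

\begin{proof}
Exactly one buffer is waiting from the first arrival of a cluster until
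$x$ time units after its last arrival. Thus the total delay is $C_x$ minus
the number of clusters.

A \emph{segment} is a nonempty intersection of a block with a cluster.
Suppose that $m$ online bins have their first item in a given segment. Each
of them except the last lies inside the segment and is closed by overflow.
Its load plus the size of the next bin's first item exceeds one. Pairing
consecutive bins shows that the segment has volume greater than
$\lfloor m/2\rfloor$. This also holds for $m\le1$, since sizes are
positive.

A block with $k'$ optimal bins has volume at most $k'$. The integers
$\lfloor m/2\rfloor$ of its segments therefore sum to at most $k'-1$, and
over all blocks they sum to at most $K$. Since
$m\le1+2\lfloor m/2\rfloor$, the number of online bins is at most the
number of segments plus $2K$. There are $N(x)$ more segments than clusters.
Hence $\NF_x\le C_x+N(x)+2K$, and Lemma~\ref{lem:baseline} applies.
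\end{proof}

\begin{theorem}[Optimal deterministic ratio]
\label{thm:deterministic}
The policy $\NF_1$ is strictly $2$-competitive, which is optimal among
deterministic algorithms.
\end{theorem}

\begin{proof}
Since $h(g,1)\le2g$, we have $T(1)\le2\Gamma$. Lemma~\ref{lem:nextfit}
gives $\NF_1\le2\Gamma+2K\le2\OPT$. Theorem~\ref{thm:known} gives
optimality.
\end{proof}

\subsection{Flushing on a shifted grid}

The policy $\FL_L$, also from~\cite{lrl}, uses a shifted grid of length
$L$. At the end of each window it seals all items of that window, using a
feasible partition that minimizes $\sum_B(1+\max_{i\in B}\rho_i)$.

Splitting every offline bin at the grid points would give the coefficient
$1+1/L$ for $D$. We improve it by observing that, of the four pieces of two
split bins, either the two left pieces or the two right pieces fit
together.

\begin{lemma}[Flush bound]
\label{lem:flush}
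For every $L>0$,
\[
 \E[\FL_L]\le\frac1L\int_0^LT(x)\,dx
 +\Bigl(1+\frac L2\Bigr)K+\Bigl(1+\frac1{2L}\Bigr)D.
\]
\end{lemma}

\begin{proof}
Fix the grid. We transform the optimal partition into one that respects the
windows. Each bin in the construction, possibly empty, has an index
interval $[u,v]$ containing its items and a charge $1+\rho_u$. Initially we
use the optimal bins with their smallest such intervals. We maintain that
at most $q_j$ intervals contain both $j$ and $j+1$.

Process the separated gaps one at a time. Suppose that $q\le q_j$ intervals
cross the current gap $j$. Split each of their bins at the gap, replacing
$[u,v]$ by $[u,j]$ and $[j+1,v]$. This adds $q(1+\rho_{j+1})$ to the total
charge.

Next form $\lfloor q/2\rfloor$ disjoint pairs of the bins just split. A
pair has volume at most two, so on at least one side of the gap its two
pieces have total volume at most one. Merge those two pieces. Their
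intervals are nested, and the merged bin receives the larger one. The merge
removes a charge of at least one. Neither operation increases the number of
intervals crossing any gap.

An uncovered gap causes no change. A covered separated gap increases the
charge by at most
\[
 \lceil q/2\rceil+q\rho_{j+1}
 \le(1+\rho_{j+1})+(q_j-1)\bigl(\tfrac12+\rho_{j+1}\bigr).
\]
At the end every interval lies in one window, so the charge of each
nonempty bin is at least its cost at that window's end. The total charge
therefore bounds $\FL_L$. The initial charge has expectation $k(1+L/2)$.
By Lemma~\ref{lem:grid},
\[
 \E[\FL_L]\le k\Bigl(1+\frac L2\Bigr)
 +\sum_{j\in\Cov}\frac1L\int_0^Lh(g_j,x)\,dx
 +\sum_{j\in\Cov}(q_j-1)\Bigl(\frac{g_j}{2L}+g_j\Bigr).
\]
Substituting $k=1+|\Unc|+K$ proves the lemma.
\end{proof}

\subsection{Carrying the lightest bin}

A fine grid packs bursts of items with little delay, but flushing it opens
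too many bins on a stream of tiny items. The third policy keeps one bin
across each grid point. It has a grid length $\ell$ and a silence threshold
$x\ge\ell$.

\begin{algorithm}[H]
\caption{$\CA_{x,\ell}$}
\label{alg:carry}
\begin{algorithmic}[1]
\State draw a shifted grid of length $\ell$ and set $R\gets\varnothing$
\Statex \textbf{At the end of a window with nonempty arrival set $W$:}
\State \quad regard $R$, if nonempty, as one indivisible item of size
  $\vol(R)$
\State \quad pack $R$ and $W$ into the fewest bins; subject to this,
  minimize the smallest load
\State \quad let $R$ be a lightest bin and seal all other bins
\Statex \textbf{When $x$ time units have passed since the latest arrival:}
\State \quad seal $R$ and set $R\gets\varnothing$
\end{algorithmic}
\end{algorithm}

The window of an item ends less than $\ell\le x$ time units after its
arrival. Thus $R$ contains every pending item when the silence timer fires.
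No window meets two $x$-clusters, and each cluster begins with
$R=\varnothing$.

\begin{lemma}[Lightest-bin dominance]
\label{lem:dominance}
Let $\mathcal P$ be a feasible partition of an $x$-cluster in which at most
one bin crosses each separated gap. Then $\CA_{x,\ell}$ uses at most
$|\mathcal P|$ bins on that cluster.
\end{lemma}

\begin{proof}
Let $W_1,W_2,\ldots$ be the nonempty arrival sets of the cluster's windows.
After $W_t$ is packed, let $m_t$ count the policy's bins in this cluster,
including $R$, and let $y_t=\vol(R)$. Let $m'_t$ count the bins of
$\mathcal P$ that meet $W_1\cup\cdots\cup W_t$. At most one of them
\emph{continues}, meaning that it also has a later item. Let $y'_t$ be its
load within $W_1\cup\cdots\cup W_t$, and put $y'_t=1$ if no bin continues.
We prove that
\begin{equation}
\label{eq:lex}
 (m_t,y_t)\le(m'_t,y'_t)\quad\text{in lexicographic order.}
\end{equation}
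The policy minimizes the left side at each step, so it suffices to exhibit
one candidate packing. For $t=1$, restrict $\mathcal P$ to $W_1$.

Assume~\eqref{eq:lex} for $t$. Let $A$ be the part of the continuing bin in
$W_{t+1}$; it is empty if there is no such bin. Exactly $d=m'_{t+1}-m'_t$
bins of $\mathcal P$ start in $W_{t+1}$. The candidate uses their
restrictions to $W_{t+1}$, and it remains to place $R$ and $A$.

If $y_t\le y'_t$, put $R$ and $A$ together. Their load is at most
$y'_t+\vol(A)\le1$, and the bin count becomes $m_t+d\le m'_{t+1}$. If
$y_t>y'_t$, then $m_t\le m'_t-1$. Keep $R$ and $A$ apart. The count becomes
at most $m_t+d+1\le m'_{t+1}$, and it is strictly below $m'_{t+1}$ if $A$
is empty.

Suppose that the count equals $m'_{t+1}$ and that a bin of $\mathcal P$
continues after $W_{t+1}$. This is either one of the $d$ new bins or the
old continuing bin. In both cases the corresponding candidate bin has load
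at most $y'_{t+1}$. If no bin continues, every load is at most
$y'_{t+1}=1$. This proves~\eqref{eq:lex} for $t+1$. The last window gives
the lemma.
\end{proof}

\begin{lemma}[Carry bound]
\label{lem:carry}
For $x\ge\ell>0$,
\[
 \E[\CA_{x,\ell}]\le T(x)-S(x)+\ell N(x)
 +(1+\ell)K+\Bigl(1+\frac1\ell\Bigr)D.
\]
\end{lemma}

\begin{proof}
Fix the grid, and let $F$ count the bins sealed at window ends. The total
number of bins is $F$ plus the number of clusters.

Total delay is the time integral of the number of final bins that contain a
pending item. The items of a cluster $J$ are pending only within an
interval of length $\spanof(J)+x$. Items packed together are never
separated later. Hence, during a window whose packing has $p$ bins, the
pending items of $J$ belong to at most $p$ final bins. At all other times
they belong to at most one. Such a window seals $p-1$ bins, and therefore
\begin{equation}
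\label{eq:carry-cost}
 \CA_{x,\ell}\le C_x+(1+\ell)F.
\end{equation}

To bound $F$, start from the optimal partition and process its separated
gaps. At gap $j$, split all crossing bins if $g_j>x$, and all but one of
them otherwise. Splitting does not increase the number of bins crossing any
gap. Every gap longer than $x$ is separated, so the result satisfies the
hypothesis of Lemma~\ref{lem:dominance} in each cluster. It has at most
\[
 k+|\{j\in\Cov:g_j>x\}|+\sum_{j\in\Cov}\chi_j(q_j-1)
\]
bins. The number of clusters is $1+|\{j\in\Cov:g_j>x\}|+|\Unc|-N(x)$.
Subtracting gives
\begin{equation}
\label{eq:carry-count}
 F\le F_0:=K+N(x)+\sum_{j\in\Cov}\chi_j(q_j-1).
\end{equation}
By Lemma~\ref{lem:grid}, $\E[F_0]\le K+N(x)+D/\ell$. Insert this
in~\eqref{eq:carry-cost} and use $C_x+N(x)=T(x)-S(x)$.
\end{proof}

\section{The Optimal Randomized Algorithm}
\label{sec:main}

By Lemma~\ref{lem:flush}, the timing cost of $\FL_L$ is that of a uniform
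threshold on $[0,L]$. We remove a uniform component from the exponential
density and assign it to this policy. The other two policies share the
remainder. Define
\[
 b=\ln\bigl(e^{2/5}+\tfrac45\bigr).
\]
Since $e^b=2.2918\ldots$, $e^{0.8}=2.2255\ldots$, and
$e^{0.83}=2.2933\ldots$, we have $0.8<b<0.83$.

\begin{algorithm}[H]
\caption{Split-Exponential Packing}
\label{alg:main}
\begin{algorithmic}[1]
\State before the first arrival, sample $X\in[0,1]$ with density
  $e^x/(e-1)$
\State toss a coin that shows heads with probability $e^{-X}$
\If{$X\le4/5$ and the coin shows heads}
  \State run $\FL_{4/5}$ on the entire input
\ElsIf{$2/5\le X\le b$}
  \State run $\CA_{X,\,2/5}$ on the entire input
\Else
  \State run $\NF_X$ on the entire input
\EndIf
\end{algorithmic}
\end{algorithm}

Grid shifts are independent of $X$ and of the coin. It is convenient to
multiply all probabilities by $e-1$. Then $\FL$ has weight $4/5$, and the
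thresholds of the other two policies have density
\[
 w(x)=e^x-\mathbf 1[x\le4/5]\qquad(0\le x\le1).
\]
The weight of $\CA$ is $\int_{2/5}^bw=\frac45-\frac25=\frac25$. The weight
of $\NF$ is therefore $e-\frac{11}5$.

\subsection{The saving at block boundaries}

An uncovered gap of length $g$ contributes to the saving $S(x)$ of both
threshold policies and to the extra cost $\ell N(x)$ of $\CA$. Its net
weighted saving is
\[
 \sigma(g)=\int_0^1w(x)(x-g)_+\,dx
 -\frac25\int_{2/5}^bw(x)\,\mathbf 1[g\le x]\,dx.
\]

\begin{lemma}[Boundary saving]
\label{lem:saving}
We have $\sigma(g)\ge0$ for all $g\ge0$, and $\sigma(g)\ge0.008$ for
$0\le g\le b$.
\end{lemma}

\begin{proof}
For $g>b$ the second integral vanishes. Let $g\le b$. On $[b,1]$ the
density $w$ is increasing and has mass $e-e^b>2/5$. Its mean there is at
least the midpoint $(1+b)/2>b+0.085$. Hence
\[
 \int_0^1w(x)(x-g)_+\,dx\ge\tfrac25\,(b-g+0.085).
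\]
On $[0,\ln2]$ we have $w\le1$. On $[\ln2,0.8]$, which has length below
$0.11$, we have $w<1.23$. On $(0.8,b]$, which has length below $0.03$, we
have $w<2.3$. Therefore
\[
 \int_g^bw(x)\,dx\le b-g+0.11\cdot0.23+0.03\cdot1.3<b-g+0.065.
\]
It follows that $\sigma(g)\ge\frac25(0.085-0.065)=0.008$.
\end{proof}

\subsection{The competitive ratio}

\begin{theorem}[Optimal randomized ratio]
\label{thm:main}
For arbitrary item sizes, Split-Exponential Packing is strictly
$e/(e-1)$-competitive against an oblivious adversary. No randomized
algorithm has a smaller ratio.
\end{theorem}

\begin{proof}
Add Lemmas~\ref{lem:nextfit}, \ref{lem:flush}, and~\ref{lem:carry} with
their weights. The baseline $T(x)$ receives density $\mathbf 1[x\le4/5]$
from $\FL$ and density $w(x)$ from the other policies. These sum to $e^x$,
so
\[
 (e-1)\,\E[\ALG]\le\int_0^1e^xT(x)\,dx+\alpha K+\beta D
 -\sum_{j\in\Unc}\sigma(g_j),
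\]
where
\[
 \alpha=\frac45\cdot\frac75+\frac25\cdot\frac75
        +2\Bigl(e-\frac{11}5\Bigr)=2e-2.72,
 \qquad
 \beta=\frac45\cdot\frac{13}8+\frac25\cdot\frac72=2.7.
\]
Since $2.718<e<2.719$, both coefficients are below $e-10^{-3}$.
Lemmas~\ref{lem:baseline} and~\ref{lem:saving}, together
with~\eqref{eq:decomposition}, give
\begin{equation}
\label{eq:slack}
 (e-1)\,\E[\ALG]\le e\,\OPT-10^{-3}\Lambda,
 \qquad \Lambda:=K+D+N(b)\ge0.
\end{equation}
This is the upper bound. Theorem~\ref{thm:known} gives the matching lower
bound.
\end{proof}

\section{The Role of Computation}
\label{sec:computation}

Algorithm~\ref{alg:main} solves strongly NP-hard problems at window ends.
The slack in~\eqref{eq:slack} pays for approximation in windows that need
many bins. Windows that need few bins remain an obstacle when sizes are
encoded in binary.

\subsection{A pseudopolynomial implementation}

As in~\cite{lrl}, the ideal random-real model permits exact sampling and
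unit-cost arithmetic and comparisons on times.

\begin{theorem}
\label{thm:pseudo}
Suppose that all sizes are integer multiples of $1/M$. In the ideal
random-real model, the strict ratio $e/(e-1)$ can be attained in time
polynomial in $n$ and $M$.
\end{theorem}

\begin{proof}
Put $\varepsilon=10^{-5}$. We use the endpoint approximation scheme
of~\cite[Theorem D.1]{lrl}. For fixed rational $L>0$ and $\delta\in(0,1]$,
it takes rational sizes and ages $\rho_i\in[0,L]$. In polynomial time it
returns a packing whose cost $\sum_B(1+\max_{i\in B}\rho_i)$ is at most
$(1+\delta)v+P$, where $v$ is the optimum and $P$ depends only on $L$ and
$\delta$. Every bin costs at least one, so rounding real ages up to a fine
rational grid changes $v$ by a factor arbitrarily close to one. We thus
have an integer constant $H\ge1/\varepsilon$ and a polynomial routine whose
cost is at most $(1+\varepsilon)v$ whenever $v>H$. With zero ages the
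routine applies to ordinary bin packing.

Packings with at most $H$ bins can be optimized exactly. Scan the items in
arrival order and store the least cost of each of the at most $(M+1)^H$
reachable load vectors. An item pays $1+\rho_i$ when it enters an empty
bin. The reachable vectors also determine the choice made by $\CA$ when at
most $H$ bins suffice.

In $\FL$, run both methods and use the cheaper packing. Consider a window
with optimum $v$ and first item $i$. There is no loss if $v\le H$.
Otherwise the loss is at most $\varepsilon v\le2\varepsilon(v-1-\rho_i)$.
The last quantity is nonnegative in every nonempty window. By
Lemma~\ref{lem:grid}, the sum of $1+\rho_i$ over the first items of all
windows has expectation $\frac1L\int_0^LC_x\,dx$. For $x\le L=4/5$ we have
$T(x)-C_x=N(x)+S(x)\le2N(b)$. Lemma~\ref{lem:flush} now bounds the expected
sum of the quantities $v-1-\rho_i$ by $2\Lambda$. The expected loss is at
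most $4\varepsilon\Lambda$.

In $\CA$, use the exact choice if the minimum bin count $p^*$ is at most
$H$. Otherwise use the routine to obtain $p\le(1+\varepsilon)p^*$ bins, and
record an error
\[
 p-p^*+1\le2\varepsilon p^*\le4\varepsilon(p-1).
\]
Inequality~\eqref{eq:lex} remains true if the errors recorded so far in the
cluster are subtracted from $m_t$. Indeed, this shift does not affect the
argument for an exact step, and an inexact step leaves the corrected count
strictly below that of an exact step. Thus~\eqref{eq:carry-count} becomes
$F\le F_0+4\varepsilon F$, which gives $F\le(1+8\varepsilon)F_0$.
Inequality~\eqref{eq:carry-cost} does not use optimality. Since
$\E[F_0]\le\frac52\Lambda$, the bound of Lemma~\ref{lem:carry} increases by
at most $28\varepsilon\Lambda$.

Finally $28\varepsilon(e-1)<10^{-3}$, so~\eqref{eq:slack} absorbs both
losses.
\end{proof}

The degree of this polynomial is a very large constant.

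\subsection{A barrier for binary-encoded sizes}

Here a polynomial-time algorithm is a randomized Turing machine whose whole
schedule on a rational input is generated in time polynomial in the input
length.

\begin{theorem}
\label{thm:hardness}
If a polynomial-time randomized algorithm is strictly $c$-competitive for
some $c<1+2/e$, then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ with $e+2-\delta>c(e+\delta)$. The proof of the randomized
lower bound in~\cite[Appendix H.2]{lrl} gives a finitely supported
distribution on arrival sequences that start at time zero, with rational
times and probabilities. When capacity is nonbinding, every online policy
has expected cost at least $e-\delta$ on it, and the expected optimum is at
most $e-1+\delta$. Let $n_0$ bound the sequence length.

Take a Partition instance of positive integers $u_1,\ldots,u_r\le V$ with
sum $2V$, where $V$ is an integer. Sample a sequence. Replace its first
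item by $r$ \emph{initial items} of sizes $2u_i/(2V+1)$, and give every
later item size $1/(n_0(2V+1))$. A set of initial items fits in a bin
exactly when its integers sum to at most $V$. The initial items therefore
need at least two bins, and a packing into two bins solves the instance.

Suppose that a solution exists. Either of its halves has room for all later
items, so $\E[\OPT]\le e+\delta$. Let $\pi$ be the probability that the
algorithm puts the initial items in two bins.

By simulating the algorithm, we obtain an online policy for the original
sequence. It copies every bin that has no initial item. When the last bin
with an initial item is sealed, it serves the first item of the sequence
together with all later items placed in such bins. This service costs the
same as that last bin. Each other bin with initial items costs the
algorithm at least one more. Hence
\[
 c(e+\delta)\ge\E[\ALG]\ge e-\delta+2-\pi.
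\]
Thus $\pi$ is at least a positive constant, and repetition gives an
$\mathrm{RP}$ algorithm for Partition.
\end{proof}

\section{A Separation for Total Waiting Time}
\label{sec:total}

In this section a bin $B$ sealed at time $t$ costs
$1+\sum_{i\in B}(t-a_i)$. With nonbinding capacity the optimal
deterministic ratio is again two~\cite{dooly}. Now a large batch of tiny
items can force a quick service while bulky items wait almost for free.
This makes the algorithm commit to a packing too early.

\begin{theorem}
\label{thm:total}
For bin packing with total waiting time, no deterministic algorithm has
strict competitive ratio below $25/12$.
\end{theorem}

\begin{proof}
Suppose that an algorithm has a smaller ratio. The adversary plays at most
$m$ rounds, where $m$ is a large constant. Let $Q$ be an integer that tends
to infinity. Round $i$ starts with a \emph{probe} of $Q^i$ items of total
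size $1/(100m)$. It ends the next time the algorithm seals a bin, and the
next round starts $Q^{-i-1}$ later. Write the length of round $i$ as
$x_i/Q^i$. The algorithm pays at least $1+x_i$ for this round.

There are only five other items, so immediate service costs at most $m+5$
on every prefix. Competitiveness gives $x_i\le3(m+5)$. Consequently the
five items, and each probe after its own round, can wait until the last
round at total cost $o(1)$.

Items of sizes $0.6,0.45,0.45$ arrive with the first probe. Two more arrive
with the second probe. They have sizes $0.54,0.54$ if the item of size
$0.6$ is still pending, and sizes $0.39,0.99$ otherwise. The algorithm uses
at least four bins. If it sealed at least two before round two, this holds
because the new items do not fit together. If it sealed only one, it must
still pack $\{0.6,0.54,0.54\}$ or $\{0.45,0.45,0.39,0.99\}$, and either set
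needs three bins.

Offline, the five items fit in three bins:
\[
 \{0.6\},\ \{0.45,0.54\},\ \{0.45,0.54\}
 \qquad\text{or}\qquad
 \{0.45,0.45\},\ \{0.6,0.39\},\ \{0.99\}.
\]
The first bin is available in round one, and each has room for all probes.
Select any three rounds that include the last one. At their starts, seal
these bins in order, together with all pending probe items. This costs
\begin{equation}
\label{eq:selected}
 3+\sum_{i\text{ not selected}}x_i+o(1).
\end{equation}

Let $z=x_1+x_2+x_3$. If $z\ge9/4$, stop after round three. The ratio is at
least $(4+9/4)/3-o(1)=25/12-o(1)$.

Otherwise call a round $i\ge4$ \emph{long} if $x_i\ge0.9$ and \emph{short}
if not. Continue until the third long round or round $m$. Let $s$ count the
short rounds and let $y\le0.9s$ be the sum of their values $x_i$. They cost
the algorithm at least $s+y\ge\frac{19}9y$. Select all long rounds, adding
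the last round and others if there are fewer than three.
By~\eqref{eq:selected}, $\OPT\le3+z+y+o(1)$.

If there are three long rounds, then $\ALG\ge8.7+z+\frac{19}9y$. Both
$19/9$ and $(8.7+z)/(3+z)\ge10.95/5.25$ exceed $25/12$. If there are fewer,
then $s\ge m-5$ and the ratio is at least
\[
 \frac{s+y}{5.25+y}-o(1)\ge\frac{1.9s}{5.25+0.9s}-o(1).
\]
This exceeds $25/12$ for large $m$. Every case contradicts the assumed
ratio.
\end{proof}

\section{Conclusion and Open Questions}
\label{sec:conclusion}

Under per-bin maximum delay, bin packing has the same optimal competitive
ratios as uncapacitated batching, namely $2$ and $e/(e-1)$. Capacity does
affect the computation needed to attain the randomized ratio.

\paragraph{Polynomial time.}
Theorem~\ref{thm:hardness} separates polynomial-time algorithms from
unrestricted ones unless $\mathrm{NP}=\mathrm{RP}$. It does not determine
the best polynomial-time randomized ratio for binary-encoded sizes.

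\paragraph{Other capacity constraints.}
All three policy bounds use the fact that feasibility depends on a single
load. Does the ratio $e/(e-1)$ remain attainable for vector packing or for
packing with conflicts?

\paragraph{Total waiting time.}
The optimal deterministic ratio for this objective lies between $25/12$ and
$3.1551$. Its exact value remains open.

\end{document}
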